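# Entropy of the Duffing system at finite damping and forcing: larger lower bounds, proved without numerical integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Duffing system $\ddot x+\frac14\dot x-x+x^3=\gamma\cos t$. From Runge–Kutta pictures of horseshoes, Cheng and Yang obtained the lower bound $\log 2$ for the topological entropy of its Poincaré map, at sampled amplitudes between $0.4$ and $1.183$. We prove that the entropy is at least $2\log\frac{1+\sqrt5}{2}$ for every $\gamma\in[0.4,1]$, and at least $\log4$ for every $\gamma\in[0.78,1]$. The proof combines explicit upper solutions, an integral inequality and the Leray–Schauder degree. It needs neither a small parameter nor a computer.

## 1 Introduction

The periodically forced double-well oscillator is one of the standard models of chaotic motion. Its classical treatment [9, 10] uses the Melnikov method, which produces a horseshoe when damping and forcing are both sufficiently small. That method does not say how small they must be. It therefore proves nothing at the frequently simulated values $\delta=0.25$, $\omega=1$, $\gamma=0.4$ of the damping, frequency and amplitude.

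For $\delta=0.25$ and $\omega=1$, Cheng and Yang [5, 6] followed the horseshoe numerically as $\gamma$ grows. Their lower bound for the entropy of the Poincaré map is $\log2\approx0.693$ at ten amplitudes in $[0.4,1.183]$. It decreases to $\frac13\log\frac{1+\sqrt5}2$ at $\gamma=1.1929$. The underlying crossing relations are read from computed images of quadrilaterals, without error bounds. Other numerical studies of symbolic dynamics in the Duffing equation include [4, 12].

Proofs at explicit parameters exist for related equations. Ai and Hastings [1] treated an undamped soft-spring Duffing equation by shooting, and a forced damped pendulum was treated with computer assistance in [2]. We know of no earlier proof at the parameters of [6].

In this paper we raise the bound $\log 2$ to $0.962\ldots$ on $[0.4,1]$ and double it on $[0.78,1]$. Both bounds are proved for every amplitude in these intervals. The gain comes from assigning one symbol to each half period. Every number in the proof is the value of an explicit elementary expression and can be checked with a calculator.

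The tools have earlier sources. Upper and lower solutions are classical [7]. Testing a convex equation against a positive function is standard in Ambrosetti–Prodi problems; see [11]. The computation of degrees by adding a source term and applying inclusion–exclusion follows Feltrin and Zanolin [8] and Boscaggin, Feltrin and Zanolin [3], who work with a large parameter. Here explicit barriers and Lemma 3 take the place of that parameter.

Sec. 2 fixes notation and recalls the facts about entropy that we use. Sec. 3 states and proves the theorem. Sec. 4 summarizes the result and its limits.

## 2 Preliminaries

### 2.1 The Duffing system and its half-period map

Let $P_\gamma$ be the time-$2\pi$ map of
$$\ddot x+\tfrac14\dot x-x+x^3=\gamma\cos t.\tag{1}$$
If $a^2+b^2=\gamma^2$, a translation of time turns (1) into
$$N[x]:=\ddot x+\tfrac14\dot x-x+x^3+\Phi(t)=0,\qquad \Phi(t)=a\cos t+b\sin t.\tag{2}$$
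This replaces $P_\gamma$ by a conjugate map, so we work with (2).

For a function $x$ and $k\in\mathbb Z$, write
$$x_k(t)=(-1)^kx(t+k\pi).$$
Then $N[x_k]=(N[x])_k$. Hence the *half-period map*
$$Q:(x(0),\dot x(0))\mapsto(-x(\pi),-\dot x(\pi))$$
satisfies $Q^2=P_\gamma$.

**Definition 1.** A $C^1$, piecewise $C^2$ function $W$ on a closed interval is an *upper solution* if $N[W]<0$ throughout. At junctions this is required for both one-sided second derivatives.

Let $N_+$ be $N$ with $x^3$ replaced by $x_+^3$, where $x_+=\max(x,0)$. Then $N\le N_+$, and $N_+$ is jointly convex in $(x,a,b)$.

### 2.2 Subshifts and entropy

Let $\Sigma_2=\{0,1\}^{\mathbb Z}$, and let $\Sigma_g\subset\Sigma_2$ consist of the sequences with no two adjacent 1's. Put $g=\frac{1+\sqrt5}2$. The shift has entropy $\log2$ on $\Sigma_2$ and $\log g$ on $\Sigma_g$. Periodic sequences are dense in both spaces. The numbers of sequences fixed by the $2n$-th power of the shift are $4^n$ and $g^{2n}+g^{-2n}$, respectively.

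For a map $f$ of the plane, $h(f)$ denotes the supremum of the topological entropies on compact invariant sets. For continuous maps of compact metric spaces, entropy does not increase under a semi-conjugacy, and $h(f^2)=2h(f)$. These facts are standard; see [13].

## 3 Variation of the entropy bound with the amplitude

**Theorem 1.** *For every $\gamma\in[0.4,1]$, the map $Q$ has a compact invariant set on which it is semi-conjugate to the shift on $\Sigma_g$. For every $\gamma\in[0.78,1]$, the same holds with $\Sigma_2$. Consequently*
$$h(P_\gamma)\ge 2\log\frac{1+\sqrt5}{2}\quad(0.4\le\gamma\le1),\qquad h(P_\gamma)\ge\log4\quad(0.78\le\gamma\le1).$$
*For each $n\ge1$, equation (1) has at least $g^{2n}+g^{-2n}$ solutions of period $2\pi n$ in the first range, and at least $4^n$ in the second. The period need not be minimal.*

We parametrize the forcing by
$$(a,b)=(1-\theta)(0.354,\,0.185)+\theta\,(0.969,\,0.25),\qquad 0\le\theta\le1.\tag{3}$$
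The amplitude $\gamma(\theta)$ is increasing, with $\gamma(0)<0.4$, $\gamma(5/8)<0.78$ and $\gamma(1)>1$. It thus suffices to obtain $\Sigma_g$ for all $\theta$, and $\Sigma_2$ for $\theta\ge5/8$.

Throughout, set
$$t_0=\arccos\tfrac35,\qquad t_1=t_0+\tfrac\pi2,\qquad \mu=\tfrac{\sqrt{65}}8 .$$
Thus $\cos t_1=-0.8$ and $\sin t_1=0.6$.

### 3.1 Two upper solutions

We use $C^2$ cubic splines $p(c)$ with knots $c_j=-1+0.2j$. Such a spline is determined by its second derivatives at the knots, one value of $p'$ and one value of $p$, through
$$p'_{j+1}=p'_j+\frac{p''_j+p''_{j+1}}{10},\qquad p_{j+1}=p_j+\frac{p'_j}{5}+\frac{2p''_j+p''_{j+1}}{150}.$$
Define
$$F_\pm(c)=(1-c^2)p''-cp'-p+p_+^3+ac\pm\left(b-\tfrac14p'\right),\qquad F=\max(F_+,F_-).$$
On each cell between adjacent knots, $p'''$ is constant and
$$F_\pm''=-\left(5c\pm\tfrac14\right)p'''+(3p_+^2-5)p''+6p_+(p')^2.\tag{4}$$

**Lemma 1.** *If $F<-0.01$ at the knots and $F_\pm''\ge-2$ on each cell, then $N_+[p(\cos t)]<0$ wherever $p(\cos t)$ is defined.*

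*Proof.* With $c=\cos t$,
$$N_+[p(\cos t)]=(1-c^2)p''-cp'-p+p_+^3+ac+\left(b-\tfrac14p'\right)\sin t\le F(c).$$
On a cell, $F_\pm$ exceeds its chord by at most $2(0.2)^2/8=0.01$. ∎

Tables 1 and 2 define three splines. The entries $p''$, $p'$ and the bold entries $p$ are exact. The other values of $p$ are rounded, and $F$ is rounded upward.

The entry $G$ is a lower bound for (4) on the cell to the right of the knot. It follows by bounding the three terms separately, using the endpoint values of $c,p,p',p''$. Note that on each cell $p'$ is monotone or concave. Hence $p'$ is smallest at an endpoint, and $p$ is increasing.

**Table 1.** The splines $p^{(0)}$ (left, $a=0.354$, $b=0.185$) and $p^{(1)}$ (right, $a=0.969$, $b=0.25$).

| $c$ | $p''$ | $p'$ | $p$ | $F$ | $G$ | $p''$ | $p'$ | $p$ | $F$ | $G$ |
|---|---|---|---|---|---|---|---|---|---|---|
| −1 | .25 | .600 | **.33** | −.0130 | −.5 | .28 | .795 | **−.11** | −.0127 | −1.4 |
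| −.8 | .25 | .650 | .4550 | −.0115 | −.2 | .28 | .851 | .0546 | −.0107 | −.7 |
| −.6 | .24 | .699 | .5899 | −.0137 | 0 | .34 | .913 | .2308 | −.0127 | −.4 |
| −.4 | .20 | .743 | .7343 | −.0140 | 0 | .38 | .985 | .4205 | −.0167 | 0 |
| −.2 | .09 | .772 | .8861 | −.0123 | 0 | .35 | 1.058 | .6249 | −.0125 | 0 |
| 0 | −.11 | .770 | 1.0410 | −.0153 | 0 | .20 | 1.113 | .8425 | −.0162 | 0 |
| .2 | −.47 | .712 | 1.1904 | −.0193 | 0 | −.17 | 1.116 | 1.0666 | −.0167 | 0 |
| .4 | −1.14 | .551 | 1.3189 | −.0136 | 0 | −.98 | 1.001 | 1.2810 | −.0146 | 0 |
| .6 | −2.47 | .190 | 1.3975 | −.0132 | | −3.00 | .603 | 1.4481 | −.0124 | |

The third spline is used for $\theta=1$, in the shifted time $t-0.09$. In that time the forcing coefficients are
$$a'=0.969\cos0.09+0.25\sin0.09=0.987547\ldots,$$
$$b'=0.25\cos0.09-0.969\sin0.09=0.161895\ldots.$$

**Table 2.** The spline $r$, with $F$ computed from $(a',b')$.

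| $c$ | $r''$ | $r'$ | $r$ | $F$ | $G$ |
|---|---|---|---|---|---|
| −1 | .25 | .325 | −.2447 | −.3372 | −1.3 |
| −.8 | .25 | .375 | −.1747 | −.1572 | −1.9 |
| −.6 | .22 | .422 | −.0949 | −.0472 | −2 |
| −.4 | .17 | .461 | −.0064 | −.0147 | −1.2 |
| −.2 | .14 | .492 | .0890 | −.0141 | −.7 |
| 0 | .14 | .520 | .1902 | −.0114 | −.6 |
| .2 | .15 | .549 | .2971 | −.0144 | −.8 |
| .4 | .18 | .582 | .4101 | −.0112 | −1 |
| .6 | .22 | .622 | .5303 | −.0146 | −1.5 |
| .8 | .29 | .673 | .6596 | −.0102 | 0 |
| 1 | .29 | .731 | **.8** | −.0105 | |

All three splines satisfy the hypotheses of Lemma 1. On $[-t_1,t_1]$ put
$$\beta^{(0)}(t)=0.04+0.186\cos t+0.069\sin t+0.022\,e^{7t/8}+0.007\,e^{-9t/8},$$
$$\beta^{(1)}(t)=r(\cos(t-0.09)).$$
Lemma 1 gives $N_+[\beta^{(1)}]<0$ for $\theta=1$.

To treat $\beta^{(0)}$, we bound its trigonometric and exponential parts.

- For $|t|\le\pi/2$, they are at most $0.199$ and $0.089$.
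- For $\pi/2\le|t|\le t_1$, they are at most $0.069$ and $0.197$.

Thus $\beta^{(0)}<0.33$. Both exponents satisfy $\lambda^2+\lambda/4-1=-1/64$. For $\theta=0$ we therefore have
$$N_+[\beta^{(0)}]\le-0.04-0.00075\cos t+0.0005\sin t+0.33^3<0.$$

Now define
$$V(t)=(1-\theta)p^{(0)}(\cos t)+\theta p^{(1)}(\cos t)\qquad(\cos t\le0.6),$$
$$\beta(t)=(1-\theta)\beta^{(0)}(t)+\theta\beta^{(1)}(t)\qquad(|t|\le t_1).$$
By convexity of $N_+$, both are upper solutions for every $\theta\in[0,1]$. They satisfy
$$-0.11\le V<1.45,\qquad V<0.6\ \text{ if }\cos t\le-0.6,\qquad -0.25<\beta\le0.8<V(\pm t_0).\tag{5}$$

**Table 3.** Endpoint values, with error below $10^{-4}$. All are affine in $\theta$.

| $\theta$ | $V(\pm t_0)$ | $V(\pm t_1)$ | $\dot V(\pm t_1)$ | $\beta(t_1)$ | $\dot\beta(t_1)$ | $\beta(-t_1)$ | $\dot\beta(-t_1)$ |
|---|---|---|---|---|---|---|---|
| 0 | 1.39747 | .4550 | ∓.3900 | .12878 | .00401 | −.03142 | −.07229 |
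| 1 | 1.44813 | .0546 | ∓.5106 | −.15283 | −.26046 | −.19335 | .19046 |

**Lemma 2.** *The function $\beta$ extends to an upper solution $U>-0.36$ on a compact interval $J$, where*
$$[-t_1,t_1]\subset J\subset(t_0-2\pi,\,2\pi-t_0),$$
*such that $U=V$ at both endpoints of $J$.*

*Proof.* Fix $\eta=\pm1$ and write $t=\eta(t_1+s)$. Put
$$w_0=(\beta-V)(\eta t_1),\qquad w_0'=\eta(\dot\beta-\dot V)(\eta t_1).$$
Table 3 gives $w_0<0$. It also gives the following lower bounds.

- For $\eta=1$, the number $w_0'+1.14w_0$ exceeds $0.021$ at $\theta=0$ and $0.013$ at $\theta=1$.
- For $\eta=-1$, the number $w_0'+0.89w_0$ exceeds $0.028$ at $\theta=0$ and $0.098$ at $\theta=1$.

Let $L=2\pi-t_0-t_1$. Since $\mu\coth\mu L<1.015$, for all $\theta$ we obtain
$$w_0'+\left(\tfrac\eta8+\mu\coth\mu L\right)w_0>0.\tag{6}$$
The solution of $w''+\frac\eta4w'-w=0$ with initial data $(w_0,w_0')$ is
$$w(s)=e^{-\eta s/8}\left(w_0\cosh\mu s+\frac{w_0'+\eta w_0/8}{\mu}\sinh\mu s\right).$$
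By (6), $w(L)>0$, so $w$ has a first zero in $(0,L)$.

Continue $\beta$ by $U=V+w$ up to that zero. The junction is $C^1$. Since $w\le0$,
$$N[U]=N[V]+(V+w)^3-V^3<0.$$
Before the zero, $e^{\eta s/4}w'$ decreases, and at the zero it is positive. Hence $w$ increases, and $U\ge\min V+w_0$. The right side is affine in $\theta$ and exceeds $-0.36$ at $\theta=0$ and $\theta=1$. ∎

### 3.2 An inequality at the endpoints of $V$

A solution cannot touch an upper solution from below at an interior point of its domain. However, $V$ is not defined on $(-t_0,t_0)$, so contact at $\pm t_0$ needs a separate argument.

On $[0,\pi/2]$ consider the nonnegative $C^1$ function
$$\phi(u)=\begin{cases}\sin2u,&0\le u\le\pi/4,\\[2pt] \cos\frac43\left(u-\frac\pi4\right),&\pi/4\le u\le3\pi/8,\\[2pt] \frac{\sqrt3}2-\frac23\left(u-\frac{3\pi}8\right),&3\pi/8\le u\le\pi/2.\end{cases}$$
On the three pieces, $\phi''=-\Omega^2\phi$ with $\Omega=2,\frac43,0$. Also
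$$\nu:=-\frac{\phi'(\pi/2)}{\phi(\pi/2)}=\frac8{6\sqrt3-\pi}>1.1>\mu\coth\frac{\mu\pi}2.\tag{7}$$

For $\eta=\pm1$ set $\psi=e^{\eta u/8}\phi$ and $q=\Omega^2+\frac{65}{64}$. Then
$$\psi''-\tfrac\eta4\psi'-\psi=-q\psi.\tag{8}$$
With all integrals taken over $[0,\pi/2]$, define
$$A_\eta=\int\psi\cos(u-t_0)\,du,\qquad B_\eta=\eta\int\psi\sin(u-t_0)\,du,\qquad C_\eta=\int2(q/3)^{3/2}\psi\,du,$$
$$D_\eta=\psi(\pi/2),\qquad \kappa_\eta=\nu+\eta/8.$$
These integrals are elementary. On each piece, for $\lambda=\eta/8$ and $\lambda=\eta/8+i$,
$$\int\phi\,e^{\lambda u}\,du=\frac{(\lambda\phi-\phi')e^{\lambda u}}{\lambda^2+\Omega^2}.$$
The values of $2(q/3)^{3/2}$ on the three pieces are approximately $4.32350$, $1.79700$ and $0.39396$.

**Table 4.** Constants, with error below $10^{-4}$.

| $\eta$ | $\int\psi$ on the three pieces | $A_\eta$ | $B_\eta$ | $C_\eta$ | $D_\eta$ | $\kappa_\eta$ |
|---|---|---|---|---|---|---|
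| +1 | .53239, .42376, .34233 | 1.20585 | −.04883 | 3.19817 | .73531 | 1.22834 |
| −1 | .46984, .33192, .24349 | .96819 | .07531 | 2.72372 | .49651 | .97834 |

For $W\in\{V,\beta\}$, put
$$\Gamma_\eta[W]=2V(t_0)+A_\eta a+B_\eta b-C_\eta-D_\eta\left(\eta\dot W(-\eta t_1)+\kappa_\eta W(-\eta t_1)\right).$$
This quantity is affine in $\theta$. Tables 3 and 4 give the following values, with error below $0.001$.

| $\theta$ | $\Gamma_-[V]$ | $\Gamma_+[\beta]$ | $\Gamma_+[V]$ |
|---|---|---|---|
| 0 | .0132 | .0961 | −.6831 |
| 1 | .8495 | .8889 | .4296 |

It follows that
$$\Gamma_-[V]>0\ \text{ and }\ \Gamma_+[\beta]>0\quad(0\le\theta\le1),\qquad \Gamma_+[V]>0\quad(\tfrac58\le\theta\le1).\tag{9}$$

**Lemma 3.** *Let $\eta=\pm1$ and $W\in\{V,\beta\}$, with $\Gamma_\eta[W]>0$. Suppose that $x\in C^2$ satisfies*

1. *$N[x]\le0$ for $\eta t\in[-t_0,\pi-t_0]$;*
2. *$x\ge-1$ on $[-t_0,t_0]$;*
3. *$x(t)\ge-W(t-\eta\pi)$ for $\eta t\in[\frac\pi2-t_0,\pi-t_0]$.*

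*Then $x(-\eta t_0)<V(t_0)$.*

*Proof.* Set $y(u)=x(\eta(u-t_0))$. On $[0,\pi]$,
$$y''+\tfrac\eta4y'-y+y^3+a\cos(u-t_0)+\eta b\sin(u-t_0)\le0.\tag{10}$$

First consider $[\pi/2,\pi]$. Let $\ell(u)=-W(\eta(u-t_0-\pi))$. By the symmetry of $N$, the function $\ell$ satisfies the reverse of (10). Hence $w=y-\ell\ge0$ satisfies
$$w''+\tfrac\eta4w'-w\le\ell^3-y^3\le0.$$
Multiply by $e^{\eta u/8}\sinh\mu(\pi-u)$, which solves the adjoint equation, and integrate by parts. Since $w(\pi)\ge0$, we obtain
$$w'+\left(\tfrac\eta8+\mu\coth\tfrac{\mu\pi}2\right)w\ge0\quad\text{at }u=\pi/2.$$
By (7) and $w\ge0$, the coefficient may be increased to $\kappa_\eta$. Therefore
$$(y'+\kappa_\eta y)(\pi/2)\ge-\left(\eta\dot W(-\eta t_1)+\kappa_\eta W(-\eta t_1)\right).\tag{11}$$

Next multiply (10) by $\psi$ and integrate over $[0,\pi/2]$. Using (8), $\psi(0)=0$ and $\psi'(0)=2$, we find
$$2y(0)+D_\eta(y'+\kappa_\eta y)(\pi/2)+A_\eta a+B_\eta b+\int\psi\,(y^3-qy)\,du\le0.\tag{12}$$
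Put $z=\sqrt{q/3}>\frac12$. On this interval $y\ge-1$, because $\pi/2-t_0<t_0$. Thus
$$y^3-qy+2z^3=(y-z)^2(y+2z)\ge0,$$
and the integral in (12) is at least $-C_\eta$. Combining this with (11) gives
$$2\bigl(y(0)-V(t_0)\bigr)+\Gamma_\eta[W]\le0.$$
Hence $y(0)<V(t_0)$. ∎

### 3.3 Periodic solutions with prescribed symbols

We call $k\in\mathbb Z$ a *site*, and $(k\pi-t_0,k\pi+t_0)$ its *gap*.

**Definition 2.** A continuous function $x:\mathbb R\to\mathbb R$ is *confined* if $x_k(t)\le V(t)$ for all $k$ and all $t$ with $\cos t\le0.6$. The site $k$ is *low* if $x_k\le U$ on $J$, and *high* otherwise. A confined function is *admissible* if $\theta\ge5/8$, or if no two adjacent sites are high.

**Definition 3.** A $C^2$ function $x$ is a *pushed solution* if $N[x]=0$ outside the gaps and $N[x_k]\le0$ on $(-t_0,t_0)$ for every $k$. The site $k$ is *unpushed* if $N[x]=0$ on its gap.

Every solution of (2) is a pushed solution all of whose sites are unpushed.

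**Lemma 4.** *Let $x$ be an admissible pushed solution.*

*(i) For every $k$, $x_k<V$ wherever $V$ is defined. For every low unpushed site $k$, $x_k<U$ on $J$.*

*(ii) There is a constant $\rho>1.45$, independent of $x$, that strictly bounds $\sup|x|$ and the absolute value of the integral of $N[x]$ over any gap.*

*Proof.* (i) Suppose that $x_k$ touches an upper solution $W$ from below at an interior point of its domain. Comparison of derivatives gives $N[x_k]\le N[W]<0$ there.

The domain of $V$ meets only gaps centred at odd multiples of $\pi$, so $N[x_k]\ge0$ on it. If $k$ is unpushed, then $N[x_k]\ge0$ on $J$ as well. Interior contact is therefore impossible in both cases. Contact with $U$ at an endpoint of $J$ would be an interior contact with $V$.

By periodicity of $V$, it remains to prove $x_k(\pm t_0)<V(t_0)$ for every $k$. For a low site this follows from (5).

For a high site we apply Lemma 3 to $x_k$. Its first hypothesis holds by Definition 3. The identity
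$$x_k(t)=-x_{k+\eta}(t-\eta\pi)$$
and (5) give $x_k>-0.6$ on $[-t_0,t_0]$. The same identity gives the third hypothesis with $W=V$. It also gives that hypothesis with $W=\beta$ when $k+\eta$ is low.

Now use (9). At $t_0$ take $\eta=-1$ and $W=V$. At $-t_0$ take $\eta=1$, with $W=V$ if $\theta\ge5/8$. If $\theta<5/8$, the site $k+1$ is low and we take $W=\beta$.

(ii) On each interval between consecutive gaps, $|x|<1.45$ and $N[x]=0$. The mean value theorem and the equation then bound $|\dot x|$ uniformly on these intervals.

On $[-t_0,t_0]$ we have $x_k>-0.6$, so
$$\ddot x_k+\tfrac14\dot x_k\le x_k-x_k^3-\Phi\le\text{const}.$$
Integration from $-t_0$ bounds $x_k$ from above. Finally, the integral of $N[x]$ over a gap involves only $x$ and the endpoint values of $\dot x$, which are all bounded. ∎

**Lemma 5.** *Let $n\ge1$ and $S\subset\mathbb Z/2n\mathbb Z$. If $\theta<5/8$, assume that $S$ contains no two adjacent elements. Then (2) has a confined $2\pi n$-periodic solution whose set of high sites is exactly $S$.*

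*Proof.* We work in the Banach space of continuous $2\pi n$-periodic functions. Let $K$ be the compact inverse of $1-\frac14\frac d{dt}-\frac{d^2}{dt^2}$, and put $Tx=K(x^3+\Phi)$. The fixed points of $T$ are the periodic solutions of (2).

Let $\mathcal O_S$ be the bounded open set defined by
$$\|x\|_\infty<\rho,\qquad x_k<V\ \text{ for all }k,\qquad x_k<U\ \text{ for }k\notin S.$$
Each inequality is imposed on the domain of its right side. Functions in $\overline{\mathcal O_S}$ are admissible. By Lemma 4, $T$ has no fixed point on $\partial\mathcal O_S$, so the Leray–Schauder degree
$$d(S)=\deg(I-T,\mathcal O_S,0)$$
is defined. The same is true for every subset of $S$.

*Step 1: $d(\emptyset)=1$.* Let $\overline x(t)$ be the least of those values $V(t)$ and $U(t-2\pi j)$, $j\in\mathbb Z$, that are defined. Put $\underline x(t)=-\overline x(t+\pi)$.

By (5) and Lemma 2, $\overline x$ is continuous and $-0.36<\overline x<1.45$. Moreover, at every time the minimum is attained by an upper solution at an interior point of its domain. We have
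$$\mathcal O_\emptyset=\{x:\underline x<x<\overline x\}.$$

This convex set is nonempty. Otherwise $\overline x-\underline x$ would have a nonpositive minimum. At that time there would be functions $W,Z$ with $N[W]<0<N[Z]$ such that $W-Z$ has a local minimum and $-0.36<W\le Z<0.36$. Since $x-x^3$ increases on this range,
$$(W-Z)''+\tfrac14(W-Z)'<(W-W^3)-(Z-Z^3)\le0.$$
This is impossible at a local minimum. At a junction we use one-sided second derivatives.

Now let $\underline x\le x\le\overline x$ and $y=Tx$. Suppose that $y-\overline x$ has a nonnegative maximum, and let $W$ be an upper solution realizing $\overline x$ at that time, in the interior of its domain. Then $y-W$ has a local maximum there. But $x^3\le W^3$ gives
$$(y-W)''+\tfrac14(y-W)'>y-W\ge0,$$
a contradiction. Hence $y<\overline x$, and by symmetry $y>\underline x$. Thus $T$ maps $\overline{\mathcal O_\emptyset}$ into $\mathcal O_\emptyset$, and $d(\emptyset)=1$.

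*Step 2: $d(S)=0$ if $S\ne\emptyset$.* Choose $m\in S$. Take a nonzero continuous $2\pi n$-periodic function $\chi$ with $(-1)^m\chi\ge0$, supported in the gaps of the sites congruent to $m$.

For $\lambda\ge0$, a fixed point of $x\mapsto K(x^3+\Phi+\lambda\chi)$ satisfies $N[x]=-\lambda\chi$. It is therefore a pushed solution, and all its sites outside $S$ are unpushed. By Lemma 4, no such fixed point lies on $\partial\mathcal O_S$. By Lemma 4(ii), none lies in $\overline{\mathcal O_S}$ when $\lambda$ is large. Homotopy invariance gives $d(S)=0$.

*Step 3: inclusion–exclusion.* Put
$$\mathcal D_S=\mathcal O_S\setminus\bigcup_{k\in S}\overline{\mathcal O_{S\setminus\{k\}}}.$$
The open sets $\mathcal D_{S'}$, $S'\subset S$, are disjoint and have no fixed points on their boundaries. By Lemma 4(i), a fixed point in $\mathcal O_S$ lies in $\mathcal D_{S'}$ exactly when its set of high sites is $S'$. Additivity of the degree gives
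$$d(S)=\sum_{S'\subset S}\deg(I-T,\mathcal D_{S'},0).$$
By Steps 1 and 2 and induction on $|S|$,
$$\deg(I-T,\mathcal D_S,0)=(-1)^{|S|}\ne0.$$
So $\mathcal D_S$ contains a fixed point. ∎

### 3.4 Proof of Theorem 1

Let $\Sigma=\Sigma_2$ if $\theta\ge5/8$, and $\Sigma=\Sigma_g$ otherwise. Let $\Lambda$ be the set of initial values $(x(0),\dot x(0))$ of admissible solutions of (2) on $\mathbb R$.

Confinement and lowness of a site are closed conditions, so admissibility is also closed. By Lemma 4(ii) and the equation, $x$ and $\dot x$ are uniformly bounded. Hence $\Lambda$ is compact. The map $Q$ replaces $x$ by $x_1$, so $Q(\Lambda)=\Lambda$.

Define $\iota:\Lambda\to\Sigma$ by setting $\iota_k=0$ if the site $k$ is low and $\iota_k=1$ if it is high. By Lemma 4(i), lowness is equivalent on $\Lambda$ to a strict inequality on the compact interval $J$. It is therefore both open and closed in $\Lambda$, and $\iota$ is continuous. Also $\iota_k\circ Q=\iota_{k+1}$.

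By Lemma 5, the compact set $\iota(\Lambda)$ contains every periodic sequence of $\Sigma$. Thus $\iota$ is onto and is a semi-conjugacy. When $\Sigma=\Sigma_2$, restriction to $\iota^{-1}(\Sigma_g)$ also gives the assertion for $\Sigma_g$.

The entropy bounds follow from $P_\gamma=Q^2$ and Sec. 2.2. Different sets $S$ in Lemma 5 give different solutions, which proves the counts of periodic solutions. ∎

## 4 Conclusion

For $\delta=0.25$ and $\omega=1$, the Duffing system is chaotic at every amplitude in $[0.4,1]$, including the classical value $\gamma=0.4$. The comparison with [6] is as follows.

| Amplitudes | Numerical bound in [6], at sampled values | Bound proved here, at all values |
|---|---|---|
| $0.4\le\gamma<0.78$ | $\log2\approx0.693$ | $2\log\frac{1+\sqrt5}2\approx0.962$ |
| $0.78\le\gamma\le1$ | $\log2\approx0.693$ | $\log4\approx1.386$ |

Our barriers do not reach the amplitudes $1<\gamma\le1.1929$, where the numerical bounds of [5, 6] are not improved. We also make no claim about attractivity. Finally, our bound rises with $\gamma$, whereas the bound in [6] falls near $\gamma=1.19$. Both are lower bounds only, so neither determines whether the entropy itself is monotone on any interval.
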